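\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{\mathcal{D}}{=}}
\newcommand{\pend}{\hspace*{2mm}\rule{3mm}{3mm}}

\begin{document}
\begin{center}
{\LARGE\sc Characterizations of normality by the law of an indefinite quadratic form\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \noindent{\bf Abstract.} Christoph, Prokhorov and Ulyanov asked which quadratic forms in i.i.d.\ symmetric random variables have their normal-theory distribution only under the standard normal law. Apart from diagonal forms of trace zero, they left open the forms whose nonzero diagonal has a vanishing odd power sum. We study these cases for differences of two nonnegative forms in disjoint sets of variables. We prove that every such difference with nonzero trace characterizes the normal law. For trace zero we construct non-diagonal forms that do not, already in six variables, and the ratio of the resulting densities to the normal density can be uniformly close to one. The characterization is restored when the leading square is replaced by the squared standardized mean of two or more observations.}

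\vspace*{0.3cm}
\noindent AMS 2020 classification numbers: 62E10, 60E10, 30D15.

\section{Introduction}\label{sec_intro}
Let $Q(x)=\sum_{i,j=1}^n a_{ij}x_ix_j$ be a nonzero real quadratic form, let $X=(X_1,\ldots,X_n)$ have independent and identically distributed (i.i.d.) components whose law $\mu$ is symmetric about zero, and let $Z$ have i.i.d.\ standard normal components. We call $\mu$ a {\em solution} for $Q$ if
\begin{equation}\label{main}
Q(X)\ \eqd\ Q(Z),
\end{equation}
and we say that $Q$ has the {\em characterization property} (CP) if N$(0,1)$ is its only solution. Ruben \cite{ru:74} obtained such a characterization for the sample variance. Without symmetry, that example leads to the $\chi^2$-conjecture of \cite{klr:73}, whose history is described in \cite{el:17}.

The question of which forms have the CP was raised by Christoph, Prokhorov and Ulyanov \cite{cpu:01}, see also \cite{pu:13}. They established the CP if the diagonal of $Q$ vanishes, and also if
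\begin{equation}\label{powersums}
a_{11}^k+\ldots+a_{nn}^k\neq 0\quad\textrm{for each odd }k\ge1.
\end{equation}
They also noticed that a diagonal form of trace zero lacks the CP, since the law of $\mathrm{sign}(Z_1)(Z_1^2+c)^{1/2}$ is a solution for each $c>0$. Two cases remained undecided: the other forms of trace zero, and the forms that violate (\ref{powersums}) for some $k\geq3$. The sum in (\ref{powersums}) is the coefficient of $\BE X_1^{2k}$ in $\BE Q(X)^k$, so in both cases the recursion for the moments of $\mu$ breaks down. To our knowledge, it has not been known whether any non-diagonal form lacks the CP, and the classification has been incomplete even for diagonal forms.

We answer both questions. Call $Q$ a {\em split form} if $Q=P-C$, where $P$ and $C$ are nonzero nonnegative forms in disjoint sets of variables. Section \ref{sec_trace} shows that, for split forms, only the condition with $k=1$ is needed in (\ref{powersums}). Section \ref{sec_counter} exhibits non-diagonal split forms of trace zero without the CP. Section \ref{sec_rigid} gives a complementary uniqueness theorem, which yields a necessary and sufficient condition within a class of traceless forms. Section \ref{sec_conclusion} says what remains open, and the two longer proofs are given in Section \ref{sec_app}.

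We identify a form $R$ with its symmetric matrix and write $\|R\|$ for its spectral norm. The symbols $R(X)$ and $R(Z)$ denote its values at the appropriate number of i.i.d.\ variables with laws $\mu$ and N$(0,1)$, and $\varphi$ is the standard normal density. Square roots are principal ones. For a nonnegative form $R$ with eigenvalues $\lambda_j$, put
\[
L_R(s)=\BE\,\e^{sR(X)/2},\qquad D_R(s)=\prod_j(1-\lambda_js)^{1/2},\qquad G_R(s)=D_R(s)L_R(s).
\]
Thus $\mu$ is a solution for $R$ if, and only if, $G_R=1$ near zero. If $R$ and $R'$ have no variable in common, then $G_{R+R'}=G_RG_{R'}$.

\section{Forms with nonzero trace}\label{sec_trace}
We first recall a special case of the results of \cite{cpu:01}.

\begin{prop}\label{positive}
Each nonnegative form $R\neq0$ has the CP.
\end{prop}
\noindent{\sc Proof}. Averaging over the signs of the components of $X$ and using Jensen's inequality, we obtain
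\begin{equation}\label{jensen}
\BE\exp\Big(\frac s2\sum_i R_{ii}X_i^2\Big)\le L_R(s),\qquad s>0.
\end{equation}
Some $R_{ii}$ is positive, so a solution has finite moments $m_k$ of all orders. Now $\BE R(X)^k$ equals $m_{2k}\sum_iR_{ii}^k$ plus a polynomial in $m_2,\ldots,m_{2k-2}$. By induction, $\mu$ has the moments of N$(0,1)$, and these determine it.\pend

\medskip
A split form can be reduced to this case, because changing the sign of $C$ does not change the modulus of the characteristic function.

\begin{thm}\label{thmsplit}
Each solution for a split form satisfies $1\le\BE X_1^2<\infty$, and $\BE X_1^2=1$ holds only for {\rm N}$(0,1)$.
\end{thm}
\noindent{\sc Proof}. Let $Q=P-C$. For real $s$, (\ref{main}) gives $L_P(s)L_C(-s)=\BE\exp(sQ(Z)/2)$. Both factors are positive, and the right-hand side is finite for $-1/\|C\|<s<1/\|P\|$. Hence $G_P$ is holomorphic for $\re s<1/\|P\|$, $G_C$ is holomorphic for $\re s<1/\|C\|$, and
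\begin{equation}\label{product}
G_P(s)\,G_C(-s)=1,\qquad -1/\|C\|<\re s<1/\|P\|.
\end{equation}
By (\ref{jensen}), $\BE X_1^2$ is finite.

Put $G=G_PG_C=G_{P+C}$. Since $G_C(-\ii t)$ is the complex conjugate of $G_C(\ii t)$, (\ref{product}) yields $|G|=1$ on the imaginary axis. For $\re s\le0$ we have $|L_{P+C}(s)|\le1$, so $G$ grows at most polynomially there. The Phragm\'en--Lindel\"of principle then gives $|G(s)|\le1$ for $\re s\le0$.

If $G$ is constant, then $G=1$, and Proposition \ref{positive} shows that $\mu=\textrm{N}(0,1)$. Otherwise $G(s)=1+cs^k+O(s^{k+1})$ with a real $c\ne0$, and we must have $\re(cs^k)\le0$ whenever $\re s\le0$. This forces $k=1$ and $c>0$. Since $G'(0)=(\BE X_1^2-1)\,\tr(P+C)/2$, we obtain $\BE X_1^2>1$.\pend

\begin{cor}\label{cortrace}
Each split form with nonzero trace has the CP. A diagonal form has the CP if, and only if, its trace is nonzero.
\end{cor}
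\noindent{\sc Proof}. Taking expectations in (\ref{main}) gives $(\BE X_1^2-1)\,\tr Q=0$, so Theorem \ref{thmsplit} proves the first claim. A diagonal form is split or semidefinite. The second claim therefore follows from the first one, Proposition \ref{positive} and the example given after (\ref{powersums}).\pend

\section{Non-normal solutions for traceless forms}\label{sec_counter}
We say that a nonnegative form $B$ is of {\em contrast type} if it has a null vector none of whose coordinates is zero. Examples are the zero form and each nonnegative translation invariant form, such as the sample variance. A nonzero form of contrast type is never diagonal.

\begin{thm}{\rm(}Existence of non-normal solutions{\rm)}\label{thmcounter}\\
Let $B$ be a form of contrast type in $y=(y_1,\ldots,y_m)$ with $\|B\|<1$, and put
\[
P(x,y)=x^2+B(y),\qquad Q=P(x,y)-P(x',y').
\]
For each sufficiently large real $b$, the form $Q$ has a non-normal solution with a continuous density $f_b$, for which
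\begin{equation}\label{blaschke}
G_P(s)=\beta_b(s):=\frac{(s+2)^2+b^2}{(s-2)^2+b^2}.
\end{equation}
Moreover, $\sup_{x\in\RR}|f_b(x)/\varphi(x)-1|=O(b^{-1/2})$ as $b\to\infty$.
\end{thm}

\begin{rem}
{\rm By (\ref{blaschke}), different values of $b$ give different solutions. The function $\beta_b$ is a Blaschke product for the left half-plane. That such factors are invisible in the modulus of a Fourier transform is the classical source of non-uniqueness in phase retrieval, see \cite{ak:56}. The work lies in realizing $\beta_b$ as $G_P$, since one and the same law has to serve for all variables of $P$.}
\end{rem}

\begin{rem}
{\rm Each nonnegative definite matrix $R$ is a principal submatrix of a form without the CP. Indeed, $R(y_1-y_0,\ldots,y_m-y_0)$ is of contrast type, and Theorem \ref{thmcounter} applies to a small multiple of it. In particular, the off-diagonal entries of such a submatrix can be prescribed arbitrarily.}
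\end{rem}

\section{Traceless forms that characterize normality}\label{sec_rigid}
In Theorem \ref{thmcounter}, the largest eigenvalue of $P$ belongs to a single observation. We now let it belong to a mean $\overline x=J^{-1}(x_1+\ldots+x_J)$. The next result makes no assumption on the trace.

\begin{thm}{\rm(}Uniqueness{\rm)}\label{thmrigid}\\
Let $J\ge2$, and let $Q=J\overline x^2+B-C$, where the three terms depend on disjoint sets of variables, $B$ and $C\neq0$ are nonnegative, and $\|B\|<1$.
\begin{enumerate}
\item[a)] The only solution whose support contains $0$ is {\rm N}$(0,1)$.
\item[b)] If $B$ or $C$ is of contrast type, then $Q$ has the CP.
\item[c)] If $\|B\|<1-1/J$, then $Q$ has the CP.
\end{enumerate}
\end{thm}

Theorems \ref{thmcounter} and \ref{thmrigid} b) combine to give the following criterion.

\begin{cor}\label{cordich}
Let $P=J\overline x^2+B(y)$, where $J\geq1$, $B$ is of contrast type and $\|B\|<1$. Then $P(x,y)-P(x',y')$ has the CP if, and only if, $J\ge2$.
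\end{cor}

\begin{cor}\label{corsix}
For $a>0$, let
\[
Q_a=x_1^2-x_2^2+a\left\{(x_3+x_4)^2-(x_5+x_6)^2\right\}.
\]
If $a<1/2$, then $Q_a$ has uncountably many solutions with positive continuous densities. If $a>1/2$, then {\rm N}$(0,1)$ is its only solution whose support contains $0$. If $a>1$, then $Q_a$ has the CP.
\end{cor}
\noindent{\sc Proof}. The form $a(x_3+x_4)^2$ is of contrast type and has norm $2a$, so Theorem \ref{thmcounter} applies if $a<1/2$. If $a>1/2$, apply Theorem \ref{thmrigid} a) and c) to $Q_a/(2a)$, with $J=2$ and $B=x_1^2/(2a)$.\pend

\begin{rem}
{\rm All forms $Q_a$ have the same sign pattern, and all odd power sums of their diagonals vanish. Hence no criterion based on these data alone can decide the CP.}
\end{rem}

\section{Conclusion}\label{sec_conclusion}
We have shown that traceless diagonal forms are not the only exceptions in the problem of Christoph, Prokhorov and Ulyanov. We have solved that problem for all diagonal forms, for all split forms with nonzero trace, and for the traceless forms of Corollary \ref{cordich}. We have not classified all quadratic forms. In particular, we do not know whether a nonzero trace implies the CP for forms that are not split. In Corollary \ref{corsix}, the value $a=1/2$ is undecided, as is the existence of solutions with a gap around zero when $1/2<a\le1$.

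\section{Appendix: Technical proofs}\label{sec_app}
Theorems \ref{thmcounter} and \ref{thmrigid} are proved in Subsection \ref{proofs}, with the help of two propositions from Subsection \ref{auxiliary}. Both proofs use the entire function
\begin{equation}\label{defE}
{\cal E}(z)=\sum_{j=0}^\infty\frac{j!\,(4z)^j}{(2j)!}.
\end{equation}

\subsection{Proofs}\label{proofs}
\noindent{\sc Proof} of Theorem \ref{thmcounter}. We turn (\ref{blaschke}) into an equation in a Banach algebra and solve it by contraction.

\medskip
\noindent\underline{Step 1: An algebra of measures}. Let ${\cal M}$ be the real Banach algebra of finite signed measures on $[0,\infty)$, with convolution as product and the total variation norm. Its unit $\one$ is the point mass at zero. For $\sigma\in{\cal M}$, let $\widehat\sigma(v)=\int\e^{-\tau v}\sigma(\dd\tau)$, and let $\widetilde\sigma$ be the average of the images of $\sigma$ under $\tau\mapsto\sqrt{2\tau}$ and $\tau\mapsto-\sqrt{2\tau}$. The function
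\[
H_\sigma(x)=\int\e^{\ii\xi x}\,\widetilde\sigma(\dd\xi)=\int\cos(\sqrt{2\tau}\,x)\,\sigma(\dd\tau)
\]
is even and continuous, and $|H_\sigma|\le\|\sigma\|$.

Let $s<1$ and $v=1/(1-s)$. If $0<\lambda<1$ and $\rho_\lambda$ is the exponential law with rate $\lambda/(1-\lambda)$, then
\[
\frac1{1-\lambda s}=\frac{v}{(1-\lambda)v+\lambda}=\frac{1-\widehat\rho_\lambda(v)}{1-\lambda}.
\]
Let $\Pi_\lambda$ be the orthogonal projection onto the eigenspace of $B$ for the eigenvalue $\lambda$. For $\xi\in\RR^m$, define
\[
\pi_\xi=\e^{-|\Pi_0\xi|^2/2}\exp\Big(-\sum_{\lambda>0}\frac{|\Pi_\lambda\xi|^2}{2(1-\lambda)}\,(\one-\rho_\lambda)\Big)\in{\cal M}.
\]
The second factor is a compound Poisson law. Thus $\xi\mapsto\pi_\xi$ is norm continuous, $\pi_0=\one$, and
\[
\|\pi_\xi\|=\e^{-|\Pi_0\xi|^2/2},\qquad\widehat\pi_\xi(v)=\exp\left(-\tfrac12\,\xi^\top(\mathrm I-sB)^{-1}\xi\right).
\]
The Bochner integral
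\[
T(\sigma_1,\ldots,\sigma_m)=\int_{\RR^m}\pi_\xi\ \widetilde\sigma_1(\dd\xi_1)\cdots\widetilde\sigma_m(\dd\xi_m)
\]
therefore defines a multilinear map from ${\cal M}^m$ to ${\cal M}$ of norm one. We abbreviate $T(\sigma,\ldots,\sigma)$ to $T[\sigma]$. If $f=\varphi H_\sigma$, the formula for the Fourier transform of a Gaussian function gives
\begin{equation}\label{transform}
D_P(s)\int_{\RR^{m+1}}\e^{sP(x,y)/2}f(x)\prod_{i=1}^mf(y_i)\,\dd x\,\dd y=\widehat\sigma(v)\,\widehat{T[\sigma]}(v).
\end{equation}

\noindent\underline{Step 2: The Blaschke product}. Let $b\ge1$, $p=1/(1+\ii b)$ and $\varepsilon=1/(1+b^2)$, so that $\re p=|p|^2=\varepsilon$. Substituting $s=(v-1)/v$, we find
\[
\beta_b(s)=1+\frac{8\varepsilon\,v(v-1)}{(v+p)(v+\overline p)}=1+8\varepsilon+\frac c{v+p}+\frac{\overline c}{v+\overline p},\qquad c=\frac{8\varepsilon\,p(p+1)}{\overline p-p}.
\]
Here $|c|=4\sqrt\varepsilon\,|1+p|/b\le12\varepsilon$. Hence $\beta_b(s)=\widehat\alpha(v)$, where $\alpha=(1+8\varepsilon)\one+\kappa$ and $\kappa$ has the density
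\[
k(\tau)=2\,\re(c\,\e^{-p\tau}),\qquad|k(\tau)|\le24\,\varepsilon\,\e^{-\varepsilon\tau}.
\]
In particular, $\|\alpha\|\le29$. From now on, the constants in $O$-terms depend only on $B$.

The measure $\kappa$ need not have small norm, but it is small in two other respects. First, termwise integration of the cosine series yields
\[
H_\kappa(x)=2\,\re\Big\{\frac cp\,{\cal E}(z)\Big\},\qquad z=-\frac{(1+\ii b)x^2}2.
\]
We have $|c/p|\le12\sqrt\varepsilon$, $\re z=-x^2/2$ and $|z|=\varepsilon^{-1/2}x^2/2$. By Proposition \ref{propE},
\begin{equation}\label{small1}
\sup_x|H_\kappa(x)|=O(\varepsilon^{1/4}).
\end{equation}
Second, $\widetilde\kappa$ has the density $|\xi|k(\xi^2/2)/2$, whose modulus is at most $12\sqrt\varepsilon$. Since $B$ is of contrast type, $\Pi_0e_i\ne0$ for each coordinate vector $e_i$. With the other coordinates fixed, $\int\|\pi_\xi\|\,\dd\xi_i\le\sqrt{2\pi}/|\Pi_0e_i|$. Consequently,
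\begin{equation}\label{small2}
\|T(\sigma_1,\ldots,\sigma_m)\|=O(\sqrt\varepsilon)\prod_{j\ne i}\|\sigma_j\|\qquad\textrm{if }\sigma_i=\kappa.
\end{equation}

\noindent\underline{Step 3: Linearization}. For $\gamma\in{\cal M}$, put
\[
\Psi(\gamma)=(\one+\gamma)*T[\alpha*(\one+\gamma)]-\one.
\]
This is a polynomial map whose second derivative is bounded on the unit ball, uniformly in $b\geq1$. By (\ref{small2}) and $T[\one]=\one$, we have $\|\Psi(0)\|=O(\sqrt\varepsilon)$. Let
\[
K_i\sigma=T(\one,\ldots,\sigma,\ldots,\one)=\int\pi_{\sqrt{2\tau}e_i}\,\sigma(\dd\tau),\qquad K=K_1+\ldots+K_m,
\]
with $\sigma$ in position $i$. Using (\ref{small2}) again, we get
\[
\Big\|\Psi'(0)\gamma-\gamma-\sum_{i=1}^mK_i(\alpha*\gamma)\Big\|=O(\sqrt\varepsilon)\,\|\gamma\|.
\]
The measure $\kappa*\gamma$ has a density bounded by $24\varepsilon\|\gamma\|$, and $\|\pi_{\sqrt{2\tau}e_i}\|=\exp(-\tau|\Pi_0e_i|^2)$ is integrable in $\tau$. Thus $\|K_i(\kappa*\gamma)\|=O(\varepsilon)\|\gamma\|$. It follows that
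\begin{equation}\label{deriv}
\|\Psi'(\gamma)-(\mathrm I+K)\|=O(\sqrt\varepsilon+\|\gamma\|),\qquad\|\gamma\|\le1.
\end{equation}

We claim that $\mathrm I+K$ is invertible. The continuous curve $\tau\mapsto\pi_{\sqrt{2\tau}e_i}$ tends to zero, so its range is relatively compact. The operator $K_i$ maps the unit ball into the closed absolutely convex hull of that range, which is compact. Hence $K$ is compact, and by the Fredholm alternative it suffices to prove injectivity. Now
\[
\widehat{K_i\gamma}(v)=\widehat\gamma(\psi_i(v)),\qquad\psi_i(v)=e_i^\top(\mathrm I-sB)^{-1}e_i=1+B_{ii}(v-1)+O((v-1)^2).
\]
Suppose $\gamma\ne0$, and let $d\,(v-1)^j$ be the first nonzero term of the Taylor series of $\widehat\gamma$ at $1$. The corresponding coefficient for $(\mathrm I+K)\gamma$ is $d\,(1+\sum_iB_{ii}^j)$, where $0^0=1$. It is nonzero because $B_{ii}\ge0$, and the claim follows.

\medskip
\noindent\underline{Step 4: The solution}. Let $\Theta(\gamma)=\gamma-(\mathrm I+K)^{-1}\Psi(\gamma)$, and consider the closed ball about zero of radius $2\|\Theta(0)\|=O(\sqrt\varepsilon)$. For large $b$, (\ref{deriv}) shows that $\Theta$ has Lipschitz constant at most $1/2$ on this ball, and so maps it into itself. Its fixed point $\gamma$ satisfies $\Psi(\gamma)=0$.

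Put $\sigma=\alpha*(\one+\gamma)$ and $f_b=\varphi H_\sigma$. Then $\sigma*T[\sigma]=\alpha$. By (\ref{small1}),
\[
H_\sigma=1+8\varepsilon+H_\kappa+H_{\alpha*\gamma}=1+O(b^{-1/2})
\]
uniformly on $\RR$, so $f_b>0$ for large $b$. The right-hand side of (\ref{transform}) equals $\beta_b(s)$. Taking $s=0$ gives $(\int f_b)^{m+1}=1$. Hence $f_b$ is a symmetric probability density, and (\ref{blaschke}) holds.

Since $\beta_b(s)\beta_b(-s)=1$, the moment generating functions of $Q(X)$ and $Q(Z)$ agree near zero, which proves (\ref{main}). Finally, the only normal density whose ratio to $\varphi$ is bounded away from $0$ and $\infty$ is $\varphi$ itself, and $f_b\ne\varphi$ because $\beta_b\ne1$.\pend

\bigskip
\noindent{\sc Proof} of Theorem \ref{thmrigid}. Let $\mu$ be a solution, and put $S=J\overline x^2$, $P=S+B$ and $\delta=\|B\|$. We continue $G_P$ meromorphically and then exclude its poles, using that the moment generating function of a mean is a $J$th power. The asymptotic analysis adapts P\'olya's theory of the Borel transform (see \cite{le:96}) and the classical method for locating zeros of exponential sums (see \cite{la:31}).

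\medskip
\noindent\underline{Step 1: Continuation}. By (\ref{product}), $G_P$ and $G_C$ extend to meromorphic functions on $\CC$ that satisfy $G_P(s)G_C(-s)=1$. Both are finite and positive on $(-\infty,0]$, and hence on $\RR$.

Since $L_S(s)\le L_P(s)<\infty$ for $0<s<1$, the function $M(t)=\BE\exp(tX_1)$ is entire. It is even, so $M(t)=F(t^2/2)$ with an entire function $F$ that has nonnegative Taylor coefficients. Put
\begin{equation}\label{power}
\Phi(\zeta)=F(\zeta/J)^J=\BE\cosh\sqrt{2\zeta S(X)}.
\end{equation}
For $r>0$ and $0<s<1$, the inequality $\sqrt{2rS}\le r/s+sS/2$ gives $\Phi(r)\le\e^{r/s}L_S(s)$. Thus $F$ and $\Phi$ are of exponential type. They have the same indicator
\begin{equation}\label{indicator}
h(\vartheta)=\limsup_{r\to\infty}r^{-1}\log|F(r\e^{\ii\vartheta})|,
\end{equation}
and $h(0)\le1$. The function $h$ is even. Like the indicator of any nonzero entire function of exponential type, it is continuous, see \cite{le:96}.

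Let $V(y)=G_S(1/y)$. This function is holomorphic for $|y|>1$ and at infinity, and there
\begin{equation}\label{defV}
V(y)=G_P(1/y)/G_B(1/y).
\end{equation}
Comparing the power series of $L_S$ and $\Phi$ with (\ref{defE}), we obtain
\begin{equation}\label{contour}
\Phi(\zeta)=\frac1{2\pi\ii}\oint_{|y|=2}\frac{V(y)}{(1-1/y)^{1/2}}\ {\cal E}(y\zeta)\,\frac{\dd y}y.
\end{equation}

\noindent\underline{Step 2: Asymptotics of $\Phi$}. Fix $\vartheta\in[0,\pi/2)$ with $h(\vartheta)\le\cos\vartheta$, and write $\ell(y)=\re(y\e^{\ii\vartheta})/\cos\vartheta$, so that $\ell(y)=y$ for real $y$. By Proposition \ref{propcont}, $V$ is holomorphic for $\ell(y)>1$, while $G_B(1/y)$ is holomorphic for $\ell(y)>\delta$ and positive on $(\delta,\infty)$. So (\ref{defV}) continues $V$ meromorphically to $\ell(y)>\delta$, and $V$ is finite and positive on $(\delta,\infty)$.

Let $y_1,\ldots,y_N$, $N\ge0$, be the poles of $V$ on the line $\ell(y)=1$, and let $n_1,\ldots,n_N$ be their orders. Write $y_j=1-\ii\omega_j\e^{-\ii\vartheta}$ with distinct real $\omega_j\ne0$. Since $1\geq|y_j|^2=1-2\omega_j\sin\vartheta+\omega_j^2$, each $\omega_j$ is positive. Choose $\delta'\in(\delta,1)$ such that $V$ has no other pole with $\ell(y)\ge\delta'$.

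In (\ref{contour}), replace the circle by the boundary of $\{|y|\le2,\ \ell(y)\le\delta'\}$, the two sides of the cut $[\delta',1]$, and small circles around the $y_j$. Then apply Proposition \ref{propE}. For $|\zeta|\ge1$ and $\arg\zeta$ in a small neighborhood of $\vartheta$, this gives
\begin{eqnarray}\label{expansion}
\Phi(\zeta)&=&\sqrt{\frac\zeta\pi}\int_{\delta'}^1\frac{V(y)\,\e^{y\zeta}}{\sqrt{1-y}}\,\dd y+\sum_{j=1}^N\sqrt\zeta\,q_j(\zeta)\,\e^{y_j\zeta}\\ \nonumber
&&+\ O\Big(|\zeta|^{1/2}\exp\big\{(\delta'\cos\vartheta+2|\arg\zeta-\vartheta|)\,|\zeta|\big\}\Big),
\end{eqnarray}
where $q_j$ is a polynomial of exact degree $n_j-1$. Since $V(y)=V(1)+O(1-y)$, the first term is $\e^\zeta(V(1)+o(1))$. After shrinking the neighborhood, we thus have, uniformly as $|\zeta|\to\infty$,
\begin{equation}\label{asymp}
\e^{-\zeta}\Phi(\zeta)=V(1)+\sum_{j=1}^N\sqrt\zeta\,q_j(\zeta)\,\e^{(y_j-1)\zeta}+o(1).
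\end{equation}

\noindent\underline{Step 3: Absence of poles}. Suppose $N\ge1$, and let $\nu=\max_j(n_j-1/2)/\omega_j$. For $z\in\CC$, put $\zeta=\e^{\ii\vartheta}(r+z-\ii\nu\log r)$. As $r\to\infty$, the $j$th summand in (\ref{asymp}) is
\[
c_j\,r^{n_j-1/2-\nu\omega_j}\,\e^{-\ii\omega_j(r+z)}\,(1+o(1)),\qquad c_j\neq0.
\]
It tends to zero unless $\omega_j=(2n_j-1)/(2\nu)$. Let $r\to\infty$ through the integer multiples of $4\pi\nu$. Then, locally uniformly in $z$,
\[
\e^{-\zeta}\Phi(\zeta)\ \longrightarrow\ V(1)+q\big(\e^{-\ii z/(2\nu)}\big),
\]
where $q$ is a nonzero {\em odd} polynomial.

By (\ref{power}), the multiplicity of each zero of the left-hand side is divisible by $J$. By Hurwitz's theorem, the same holds for the limit. As $V(1)\ne0$, it follows that $V(1)+q=u^J$ for a nonconstant polynomial $u$. Since $q$ is odd,
\[
\prod_{\chi^J=-1}\big(u(w)-\chi\,u(-w)\big)=u(w)^J+u(-w)^J=2V(1).
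\]
So each of the $J\ge2$ factors is constant. Subtracting two of them shows that $u$ is constant, a contradiction. Hence $N=0$.

By (\ref{asymp}), we now have $h=\cos$ near $\vartheta$. The set of $\vartheta\in[0,\pi/2)$ with $h(\vartheta)\le\cos\vartheta$ is therefore relatively open. It is also relatively closed and contains $0$, so it is the whole interval. By continuity, $h(\pm\pi/2)\le0$. Proposition \ref{propcont} then shows that $G_P$, $G_C$ and $V$ are holomorphic in the upper and in the lower half-plane. In view of Step 1, $G_P$ and $G_C$ are entire and have no zeros.

\medskip
\noindent\underline{Step 4: Proof of a)}. For $\re s<1/2$ we have $|L_P(s)|\le L_P(1/2)$. Hence, for a large constant $A$, the function $A+A\log|2-s|-\log|G_P(s)|$ is positive and harmonic in this half-plane. By Harnack's inequality, $\log|G_P(s)|=O(1+|s|^2)$ for $\re s\le0$. The same argument for $G_C$ and (\ref{product}) extend this bound to $\CC$. So $\log G_P$ is a real polynomial of degree at most two that vanishes at zero. On the imaginary axis, both $|G_P|$ and $1/|G_P|=|G_C|$ grow at most polynomially, so the quadratic term is absent. Thus $G_P(s)=G_C(s)=\e^{cs/2}$ for some real $c$, that is,
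\begin{equation}\label{shift}
P(X)\eqd P(Z)+c,\qquad C(X)\eqd C(Z)+c.
\end{equation}
In particular, $c$ is the left endpoint of the supports of $P(X)$ and of $C(X)$. By Proposition \ref{positive}, in each part of the theorem it remains to prove that $c=0$. This is immediate if the support of $\mu$ contains $0$.

\medskip
\noindent\underline{Step 5: Proof of b)}. From (\ref{power}) and (\ref{asymp}) with $\vartheta=0$, we see that $\e^{-t^2/2}M(t)$ has a positive limit as $t\to\infty$. Hence $\e^{-wt}M(t+w)/M(t)\to\e^{w^2/2}$ for each real $w$. The law $\e^{tx}\mu(\dd x)/M(t)$, translated by $-t$, therefore converges weakly to N$(0,1)$. Using symmetry, we conclude that the distance from $t$ to the support of $\mu$ tends to zero as $|t|\to\infty$.

Let $R$ be of contrast type, and let $d$ be a null vector of $R$ without zero coordinates. There are vectors $x(t)$ with all coordinates in the support of $\mu$ such that $x(t)-td\to0$ as $t\to\infty$. Then $R(x(t))=R(x(t)-td)\to0$, so $0$ lies in the support of $R(X)$. If $C$ is of contrast type, take $R=C$. If $B$ is, take $R=P$, which is admissible because $(1,\ldots,1,1-J)$ is a null vector of $S$. In both cases, $c=0$.

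\medskip
\noindent\underline{Step 6: Proof of c)}. We show that the support of $\mu$ contains $0$. By Steps 2 and 3, $V$ is holomorphic outside $[-1,\delta]$. So (\ref{expansion}) holds with $\vartheta=0$, $N=0$ and any $\delta'\in(\delta,1)$, and we take $\delta'<1-1/J$. Define
\[
g(\zeta)=\frac1{\sqrt\pi}\int_0^{\infty\e^{\ii\pi/4}}t^{-1/2}\e^{-t}\,V(1-t/\zeta)\,\dd t.
\]
This function is holomorphic in a neighborhood of the sector $-\pi\le\arg\zeta\le0$, $\zeta\neq0$. By dominated convergence, it tends to $V(1)$ uniformly in that sector as $|\zeta|\to\infty$.

For $\zeta>0$, substitute $t=w\zeta$, and deform the path of $w$ into the segment $[0,1-\delta']$ followed by a ray of direction $\e^{\ii\pi/4}$. Comparison with (\ref{expansion}) gives
\[
\e^{-\zeta}\Phi(\zeta)=g(\zeta)+O\big(\zeta^{1/2}\e^{-(1-\delta')\zeta}\big),\qquad\zeta\to\infty.
\]
Since $F(\zeta)=\Phi(J\zeta)^{1/J}$ and $J(1-\delta')>1$, there is an $\eta>0$ such that
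\[
F(\zeta)=\e^\zeta g(J\zeta)^{1/J}+O(\e^{-\eta\zeta}),\qquad\zeta\to\infty.
\]
Let $L(s)=\BE\exp(sX_1^2/2)$, and let $r_0$ be large. By (\ref{laplace}) with $m=1$ and $\vartheta=0$, we have for $\re y>1$
\begin{equation}\label{last}
\sqrt{\frac\pi y}\,L(1/y)=U(y)+\int_{r_0}^\infty\zeta^{-1/2}\,\e^{(1-y)\zeta}\,g(J\zeta)^{1/J}\,\dd\zeta,
\end{equation}
where $U$ is holomorphic for $\re y>-\eta$. Replace the path of integration by an arc of radius $r_0$ followed by the ray $\arg\zeta=-\psi$, and let $\psi$ increase from $0$ to $\pi$. This continues the integral through the upper half-plane to $\re y<1$. The left-hand side of (\ref{last}) is holomorphic in the upper half-plane by Proposition \ref{propcont}. Near $y=0$, it thus agrees there with a function that is holomorphic at $0$.

If $|X_1|\ge x_0>0$ almost surely, then $|L(1/y)|\le\exp(x_0^2\,\re(1/y)/2)$ for $\re y<0$. That holomorphic function would then vanish to infinite order along the ray $\arg y=3\pi/4$, and hence identically, which is impossible. So the support of $\mu$ contains $0$, and part a) applies.\pend

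\subsection{Some auxiliary results}\label{auxiliary}
\begin{prop}\label{propE}
The function ${\cal E}(z)-\sqrt{\pi z}\,\e^z$ is bounded on $\CC$.
\end{prop}
\noindent{\sc Proof}. Put $w=\sqrt z$, so that $\re w\ge0$. The series $\sqrt\pi\,\e^{w^2}\mathrm{erf}\,w=\sum_{j\ge0}2^{j+1}w^{2j+1}/(2j+1)!!$ shows that ${\cal E}(z)=1+\sqrt\pi\,w\,\e^{w^2}\mathrm{erf}\,w$. The difference in question is therefore $1-\sqrt\pi\,w\,\e^{w^2}\mathrm{erfc}\,w$. This entire function of $w$ tends to zero as $|w|\to\infty$ in $\re w\geq0$, see \cite{as:64}, formula 7.1.23.\pend

\begin{prop}\label{propcont}
Suppose $\BE\exp(tX_1)=F(t^2/2)$, where $F$ is entire and its indicator (\ref{indicator}) satisfies $h(0)\le1$. Let $R$ be a nonnegative form in $m$ variables. Then $L_R(s)<\infty$ for real $s$ with $s\|R\|<1$. If $a\geq0$ and $h(\vartheta)\le a$, then $L_R(1/y)$ continues holomorphically from $|y|>\|R\|$ to the half-plane $\re(y\e^{\ii\vartheta})>a\|R\|$.
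\end{prop}
\noindent{\sc Proof}. Write a standard normal vector in $\RR^m$ as $\sqrt{2W}\,\omega$, where $\omega$ is uniform on the unit sphere and $W$ is an independent gamma variable with shape $m/2$ and scale one. Let $\xi=R^{1/2}\omega$, so that $\sum_i\xi_i^2\le\|R\|$, and put $F_R(\zeta)=\BE\prod_iF(\xi_i^2\zeta)$. For $s>0$ we have $\exp(sR(x)/2)=\BE\exp(\sqrt{2sW}\,\xi^\top x)$, so Tonelli's theorem gives $L_R(s)=\BE F_R(sW)$.

If $h(\vartheta)\le a$, then $|F_R(r\e^{\ii\vartheta})|=O(\exp\{(a+\eta)\|R\|r\})$ for each $\eta>0$. With $\vartheta=0$ and $a=1$, this proves the first assertion. In general, it shows that the right-hand side of
\begin{equation}\label{laplace}
L_R(1/y)=\frac{(y\e^{\ii\vartheta})^{m/2}}{\Gamma(m/2)}\int_0^\infty r^{m/2-1}\exp(-y\e^{\ii\vartheta}r)\,F_R(r\e^{\ii\vartheta})\,\dd r
\end{equation}
is holomorphic in the stated half-plane. If $\re(y\e^{\ii\vartheta})$ is large, we may integrate the power series of $F_R$ term by term. The result is the power series of $\BE F_R(W/y)$, which proves (\ref{laplace}).\pend

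\begin{thebibliography}{9}
\bibitem{as:64} Abramowitz, M. and Stegun, I.A. (1964). {\em Handbook of Mathematical Functions}. National Bureau of Standards, Washington.

\bibitem{ak:56} Akutowicz, E.J. (1956). On the determination of the phase of a Fourier integral, I. {\em Trans. Amer. Math. Soc.} 83, 179--192.

\bibitem{cpu:01} Christoph, G., Prokhorov, Yu.V. and Ulyanov, V.V. (2001). Characterization and stability problems for finite quadratic forms. In: {\em Asymptotic Methods in Probability and Statistics with Applications}, Birkh\"auser, Boston, 39--50.

\bibitem{el:17} Ejsmont, W. and Lehner, F. (2017). Sample variance in free probability. {\em J. Funct. Anal.} 273, 2488--2520.

\bibitem{klr:73} Kagan, A.M., Linnik, Yu.V. and Rao, C.R. (1973). {\em Characterization Problems in Mathematical Statistics}. Wiley, New York.

\bibitem{la:31} Langer, R.E. (1931). On the zeros of exponential sums and integrals. {\em Bull. Amer. Math. Soc.} 37, 213--239.

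\bibitem{le:96} Levin, B.Ya. (1996). {\em Lectures on Entire Functions}. American Mathematical Society, Providence.

\bibitem{pu:13} Prokhorov, Yu.V. and Ulyanov, V.V. (2013). Some approximation problems in statistics and probability. In: {\em Limit Theorems in Probability, Statistics and Number Theory}, Springer, Heidelberg, 235--249.

\bibitem{ru:74} Ruben, H. (1974). A new characterization of the normal distribution through the sample variance. {\em Sankhy\=a Ser. A} 36, 379--388.
\end{thebibliography}

\end{document}
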